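\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Claim}[Teo]{Claim}

\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Obs}[Teo]{Remark}
\newtheorem{Pro}[Teo]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\lra}{\longrightarrow}
\newcommand{\VR}{\mathcal{O}}
\newcommand{\MI}{\mathfrak{m}}
\newcommand{\PI}{\mathfrak{p}}
\newcommand{\QF}{\mathrm{Quot}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\sep}{^{\mathrm{sep}}}
\newcommand{\ec}{\prec_\exists}

\begin{document}
\title{Henselian elements and rational places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a large field of characteristic $p>0$ and $F|K$ an extension with a rational place. Knaf and Kuhlmann showed that if $F|K$ is finitely generated, then $K$ is existentially closed in $F^q.K$ for some power $q$ of $p$, and Fehm asked whether finite generation is needed. We prove that $q$ can be bounded in terms of the transcendence degree alone. This answers the question for all extensions of finite transcendence degree. For function fields we also bound the degree of the required constant extension. We show that, if $[K:K^p]$ is finite, the question for arbitrary extensions is equivalent to the open hypothesis (R4) for $K$. We also give an application to Hilbert's tenth problem over $\Fp((t))$. The points we need are constructed by specializing henselian elements.
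\end{abstract}

\maketitle

\section{Introduction}
A \textbf{rational place} of a field extension $F|K$ is a valuation $v$ of $F$ which is trivial on $K$ and has residue field $Fv=K$. The field $K$ is \textbf{existentially closed} in $F$, written $K\ec F$, if every finitely generated $K$-subalgebra of $F$ admits a $K$-homomorphism to $K$. It is \textbf{large} if every smooth $K$-curve with a rational point has infinitely many. These notions meet in the following hypothesis of Anscombe, Dittmann and Fehm:
\begin{description}
\item[(R4)] if $K$ is large and $F|K$ has a rational place, then $K\ec F$.
\end{description}
They show in \cite{ADF} that (R4) follows from local uniformization and that it implies the decidability of the existential theory of $\Fp((t))$ with a constant for $t$.

Kuhlmann proved (R4) for perfect $K$ (Theorem 17 of \cite{Ku04}), so we work in characteristic $p>0$ throughout. The hypothesis also holds in transcendence degree at most three, by the resolution theorem of Cossart and Piltant (see \cite{CP} and \cite{AF}). For a function field $F|K$ of any transcendence degree, with $K$ large and with a rational place, Knaf and Kuhlmann \cite{KK} recently obtained the following two statements:
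\begin{description}
\item[(A)] there is a power $q$ of $p$ such that $K\ec F^q.K$;
\item[(B)] there is a finite purely inseparable extension $K'|K$ such that $K''\ec F.K''$ for every algebraic extension $K''|K'$.
\end{description}
Their proof takes a smooth point over the perfect hull of $K$ and passes to its field of definition. It gives no bound on $q$ or on $[K':K]$, so it does not pass to unions of function fields. This leads to Open Problem 2 of \cite{KK}, which is due to Fehm.

\begin{Pro}\label{problem}
Take a large field $K$ and an extension $F|K$ with a rational place. Do \textbf{(A)} and \textbf{(B)} remain true when $F|K$ is not finitely generated?
\end{Pro}

Our main theorem proves \textbf{(A)} for every extension of finite transcendence degree, with an exponent that depends neither on $K$, nor on $F$, nor on the place.

\begin{Teo}\label{main1}
For every $d\in\N$ there is an integer $Q(d)$, and for every prime $p$ there is a power $q=q(p,d)\leq Q(d)$ of $p$, with the following property. If $K$ is a large field of characteristic $p$ and $F|K$ is any extension of transcendence degree at most $d$ with a rational place, then
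\[
K\ec F^q.K.
\]
For $p>8(d+1)!+1$ one can take $q=1$.
\end{Teo}

For statement \textbf{(B)} we obtain the following.

\begin{Teo}\label{main2}
Let $K$, $F$ and $q$ be as in Theorem \ref{main1}.
\begin{description}
\item[(i)] If $[K:K^p]<\infty$, then \mbox{\rm\textbf{(B)}} holds with $K'=K^{1/q}$.
\item[(ii)] If $F|K$ is a function field, then \mbox{\rm\textbf{(B)}} holds with $[K':K]\leq Q(d)^d$.
\end{description}
\end{Teo}

One may ask whether the restriction on the transcendence degree can be removed. The next result shows that this would amount to proving (R4).

\begin{Prop}\label{limit}
Let $K$ be a large field with $[K:K^p]<\infty$. If \mbox{\rm\textbf{(A)}} holds for all extensions of $K$ with a rational place, then $K$ is existentially closed in all of them.
\end{Prop}

We do not prove (R4). We also leave open statement \textbf{(B)} when $[K:K^p]$ is infinite and $F|K$ is not finitely generated.

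\par\medskip
Theorem \ref{main1} is proved by lowering the transcendence degree one step at a time without enlarging the residue field. We call a valued field extension $(F|E,v)$ \textbf{specializable} if for every finite set $Z\subseteq F$ there are an algebraic extension $(E',v)$ of $(E,v)$ with $E'v=Ev$ and an $E$-homomorphism $E[Z]\lra E'$. Our source of such homomorphisms is the theory of henselian elements of Kuhlmann and Novacoski \cite{KN}. There, a finite subextension of a henselization is described, together with its valuation ring, by one root of a polynomial which satisfies the conditions of Hensel's Lemma. These conditions involve only finitely many elements of the base field, so they survive specialization (see Lemma \ref{spec}).

We fix a sequence $(c_j)_{j\geq 0}$ of positive integers and consider the following data (for reductions and the numbers $\delta_j$, see Definition \ref{red}):
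\begin{equation}\label{sit}
\left\{\begin{array}{ll}
F|E & \mbox{a regular function field in one variable, of characteristic $p$,}\\
v & \mbox{a valuation of $F$ such that $K:=Fv=Ev$ is infinite,}\\
w & \mbox{a rank one coarsening of $v$, nontrivial on $E$,}\\
  & \mbox{such that $Fw|Ew$ is algebraic,}\\
f & \mbox{an element of $F\setminus E$ with $vf>0$, along which $F$ has}\\
  & \mbox{a reduction over $(E,v)$ with $\delta_j\leq c_j$ for all $j$.}
\end{array}\right.
\end{equation}

\begin{Teo}\label{main3}
There is an integer $e\geq 0$, depending only on $p$ and $(c_j)$, such that in situation (\ref{sit}) the extension $(F^{p^e}.E|E,v)$ is specializable. If $p>2c_0+1$, then one can take $e=0$.
\end{Teo}

The genus of $F$ is not bounded here. Only the amount of genus lost under reduction is bounded. The next theorem shows that such a bound can always be arranged.

\begin{Teo}\label{main4}
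Let $F|K$ be a function field of transcendence degree $d\geq 2$ with a rational place $v$. There are a rational function field $K_1|K$, an extension of $v$ to a rational place of the constant extension $F.K_1|K_1$, a subfield $E\supseteq K_1$ and an element $f\in F.K_1$ with $vf>0$ such that $F.K_1|E$ is a regular function field in one variable which has a reduction over $(E,v)$ along $f$ with
\[
\delta_j\leq 2^{j+2}(d+1)!\quad\mbox{for all }j\geq 0.
\]
\end{Teo}

Its proof adapts Albanese's method of repeated projection from a point \cite{Alb}, which is classically used to bound multiplicities (see \cite{Ab} and \cite{Cu}). We project from the center of $v$ and keep track of the genus of a generic curve section. The other ingredients also have precedents. Constant reductions go back to Deuring (see \cite{GMP}), and the choice of an approximation of least degree is familiar from Kaplansky \cite{Ka}. Coarsenings of saturated valued fields are used to remove the defect in \cite{AK} and \cite{JK}.

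Finally, we obtain an unconditional approximate solution of Hilbert's tenth problem over $\Fp((t))$.

\begin{Teo}\label{main5}
Fix $p$ and $d$, and set $q=q(p,d)$. There is an algorithm which, given an affine scheme $X$ of finite type and of dimension at most $d$ over $\Fp(t)$, halts and outputs a true statement among the following two:
\[
X\bigl(\Fp((t))\bigr)=\emptyset,\qquad X\bigl(\Fp((t^{1/q}))\bigr)\neq\emptyset.
\]
\end{Teo}

\section{Preliminaries}

We use standard valuation theory and the Riemann--Roch Theorem freely. For a valued field $(L,v)$ we write $vL$, $Lv$, $\VR_L$ and $L^h$ for the value group, residue field, valuation ring and henselization. The algebraic and separable-algebraic closures are $\widetilde L$ and $L\sep$. A \textbf{$1$-unit} is an element $a$ with $v(a-1)>0$. Large fields are infinite, and their algebraic and elementary extensions are large (see \cite{Pop}).

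Suppose that $v$ is a rational place of $F|K$ and that $L|K$ is a field extension with basis $(b_i)$. Then $v(\sum a_i\otimes b_i)=\min va_i$ defines a valuation on $F\otimes_KL$. Hence $F|K$ is regular, and $v$ extends to a rational place of every constant extension $F.L|L$.

The genus $g(F)$ of a function field in one variable is taken over its exact constant field. If $F|E$ is regular, then the genus does not increase under constant extensions, and it is unchanged under separable ones (see \cite{Deu}). By a theorem of Tate \cite{Ta}, it is unchanged under all constant extensions if $p>2g(F)+1$.

We need two theorems of Kuhlmann.

\begin{Teo}\label{kuhl}
Let $(F|L,v)$ be a valued function field in one variable.
\begin{description}
\item[(i)] If $L$ is defectless, and if $Fv|Lv$ is transcendental or $vF/vL$ is not a torsion group, then $F$ is defectless.
\item[(ii)] If $L$ is algebraically closed and $Fv=Lv$, then $F\subseteq L(z)^h$ for some $z\in F$.
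\end{description}
\end{Teo}

Part \textbf{(i)} is a case of the Generalized Stability Theorem \cite{Ku10}. Part \textbf{(ii)} is contained in Theorem 1.1 of \cite{Ku19} if $F|L$ is immediate. Otherwise $vF=vL\oplus\mathbb Z\,vz$ for some $z$, and \textbf{(ii)} follows from \textbf{(i)} applied to $L(z)$.

\begin{Lema}\label{free}
Let $(\VR,\MI)$ be a valuation ring of $L$ and $S$ a finite free $\VR$-algebra such that $S/\MI S$ is a field. Then $S\otimes_\VR L$ is a field, and $S$ is a valuation ring of it which lies over $\VR$ and has residue field $S/\MI S$.
\end{Lema}
\begin{proof}
Since $S$ is integral over $\VR$, it is local with maximal ideal $\MI S$. Dividing by a coordinate of least value, we see that every nonzero element of $S\otimes_\VR L$ is the product of an element of $L^\times$ and a unit of $S$.
\end{proof}

\begin{Def}\label{red}
Let $(E,v)$ be a valued field of characteristic $p$ with residue field $K$, let $F|E$ be a regular function field in one variable and take $f\in F\setminus E$. A \textbf{reduction of $F$ over $(E,v)$ along $f$} is an extension $\xi$ to $F$ of the Gauss valuation of $E(f)$ whose residue field $\overline F$ is regular over $K$ and satisfies
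\[
[\overline F:K(\overline f)]=[F:E(f)].
\]
We then set $\delta_j=g(F^{p^j}.E)-g(\overline F^{p^j}.K)$ for $j\geq 0$.
\end{Def}

In situation (\ref{sit}), the valuations $\xi$ and $v$ agree on $E$ but are different on $F$.

\begin{Obs}\label{basechange}
The ring $\VR_\xi$ is free over the Gauss valuation ring, a basis being any lift of a basis of $\overline F|K(\overline f)$. By Lemma \ref{free}, every constant extension $F.E_1$ by a valued field $(E_1,v)$ therefore has a reduction along $f$, with residue field $\overline F.E_1v$. If $E_1v|K$ is separable, then none of the numbers $\delta_j$ increases. Taking $E_1=E^{1/p^j}$ and applying the Frobenius, we see that $F^{p^j}.E$ has a reduction along $f^{p^j}$ with residue field $\overline F^{p^j}.K$.
\end{Obs}

A small loss of genus provides large spaces of functions with few zeros over the open unit disc.

\begin{Lema}\label{zeros}
In the setting of Definition \ref{red} we have $\delta_0\geq 0$. Assume that $K$ is infinite and that $n\geq c\geq\delta_0$. Then there is an $E$-subspace $\Lambda_n\subseteq F$ of dimension $n+1-c$ such that every nonzero $h\in\Lambda_n$ is integral over $E[f]$, and the polynomial $N_{F|E(f)}(h)\in E[f]$ has at most $n$ roots of positive value, counted with multiplicity.
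\end{Lema}
\begin{proof}
Let $b_1,\ldots,b_m$ be a basis of $\VR_\xi$ as in Remark \ref{basechange}. A finite-dimensional $E$-subspace of $F$ lies in the span of finitely many elements $f^ib_k/P(f)$, for one polynomial $P$ of Gauss value zero. The residues of these elements are linearly independent over $K$. By Gaussian elimination, the subspace and its space of residues have the same dimension.

Let $B$ be the integral closure of $E[f]$ in $F$, and $B'$ that of $K[\overline f]$ in $\overline F$. For $h\in B\cap\VR_\xi$, the characteristic polynomial of $h$ over $E(f)$ has coefficients in $\VR_E[f]$ and reduces to that of $\overline h$. Hence the space $\overline B$ of residues of $B\cap\VR_\xi$ lies in $B'$. The same holds with $1/f$ in place of $f$. So the residues of the Riemann--Roch space $\mathcal L(r(f)_\infty)$ lie in $\mathcal L(r(\overline f)_\infty)$, and for large $r$ they form a subspace of codimension $\delta_0$. Thus $\delta_0\geq0$ and $\dim_KB'/\overline B\leq\delta_0$.

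Consider the effective divisors of $\overline F$ of degree $>n$ which are supported on the zeros of $\overline f$. Only finitely many of them are minimal. For each minimal one $D$, the elements of $\overline B$ vanishing on $D$ form a subspace of codimension at least $n+1-c$ in $\overline B$. As $K$ is infinite, some subspace $\overline\Lambda\subseteq\overline B$ of dimension $n+1-c$ meets all these subspaces trivially. Let $\Lambda_n$ be spanned by lifts to $B$ of a basis of $\overline\Lambda$.

A nonzero $h\in\Lambda_n$ can be scaled so that $0\neq\overline h\in\overline\Lambda$. The number of roots of positive value of its norm is then the order at $\overline f=0$ of the norm of $\overline h$. This order is $\sum\deg P\cdot\ord_P\overline h$, summed over the zeros $P$ of $\overline f$, and is at most $n$ by the choice of $\overline\Lambda$.
\end{proof}

The next proposition concerns curves which need not be geometrically reduced. For sharp bounds on Frobenius pullbacks of geometrically integral curves, see \cite{HS}.

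\begin{Prop}\label{chain}
There is an integer $e$, depending only on $p$ and $(c_j)$ and equal to $0$ if $p>2c_0+1$, with the following property. Let $\kappa_0\supset\kappa_1\supset\cdots$ be function fields in one variable over a field $\ell$ of characteristic $p$ such that:
\begin{description}
\item[(i)] each $\kappa_j|\kappa_{j+1}$ is purely inseparable of degree $p$, and $g(\kappa_j)\leq c_j$;
\item[(ii)] $[\kappa_0:\ell(t)]\leq 2c_0$ for some $t\in\kappa_0$;
\item[(iii)] for some algebraically closed field $\Omega\supseteq\ell$, a compositum $\kappa_0.\Omega$ is a rational function field in one variable over $\Omega$.
\end{description}
Then for some $j\leq e$, the field $\kappa_j$ is the function field of a smooth conic over its exact constant field, and this conic has a rational point if $p=2$.
\end{Prop}
\begin{proof}
If $p>2c_0+1$, then $\kappa_0|\ell(t)$ is separable, so $\kappa_0$ is regular over its exact constant field. By \textbf{(iii)} and Tate's theorem it has genus zero, and we are done.

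In general, set $n_j=[\kappa_j.\Omega:\Omega(t^{p^j})]$. Then
\[
n_j\leq[\kappa_j:\ell(t^{p^j})]=[\kappa_0:\ell(t)]\leq 2c_0.
\]
We have $n_{j+1}=n_j$ if $[\kappa_j.\Omega:\kappa_{j+1}.\Omega]=p$, and $n_{j+1}=pn_j$ otherwise. Define $i_0=0$ and $i_{s+1}=i_s+J_s$, where $J_s$ is the least integer with $p^{J_s-1}>2c_0(c_{i_s}+1)$. Set $e=i_{2c_0}$. For some $s<2c_0$, the sequence $n_j$ is constant on $[i_s,i_{s+1}]$. We write
\[
i=i_s,\quad J=J_s,\quad q=p^J,\quad\kappa=\kappa_i,\quad\kappa'=\kappa_{i+J},\quad\tau=t^{p^i},\quad g=g(\kappa).
\]
The exact constant field of $\kappa$ is $k=\kappa\cap\Omega$. By L\"uroth's Theorem, $\kappa.\Omega=\Omega(\zeta)$ for some $\zeta$. This field is purely inseparable of degree $q$ over $\kappa'.\Omega$. Hence $\kappa'.\Omega=\Omega(\zeta^q)$, and $\kappa$ is linearly disjoint from $\Omega(\zeta^q)$ over $\kappa'$.

We show first that $\kappa|k$ is regular and that $k\subseteq\kappa'$. The space $\mathcal L=\mathcal L((g+1)(\tau)_\infty)$ of $\kappa$ lies in the corresponding space of $\Omega(\zeta)$. Up to a common factor, the latter consists of the polynomials in $\zeta$ of degree at most $(g+1)n_i$, and $(g+1)n_i<q$. So a maximal $\Omega$-linearly independent family $b_1=1,b_2,\ldots,b_m$ in $\mathcal L$ remains independent over $\Omega(\zeta^q)$. Take $b\in\mathcal L$ and write $b=\sum a_\lambda b_\lambda$ with $a_\lambda\in\Omega$. By linear disjointness, $b$ is also a $\kappa'$-linear combination of the $b_\lambda$. Thus $a_\lambda\in\kappa'\cap\Omega\subseteq k$. For $b\in k$ this gives $k\subseteq\kappa'$. It also gives
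\[
(g+1)[\kappa:k(\tau)]+1-g\leq\dim_k\mathcal L=m\leq(g+1)n_i+1.
\]
Therefore $[\kappa:k(\tau)]=n_i$, which means that $\kappa$ and $\Omega$ are linearly disjoint over $k$. Comparing degrees, we obtain $\kappa_{i+j}=\kappa^{p^j}.k$ for $0\leq j\leq J$.

Let $Y_j$ be the normal projective model of $\kappa_{i+j}|k$. The curve $Y_0\otimes_k\Omega$ is integral, has arithmetic genus $g$ and has normalization $\mathbb P^1_\Omega$. It is unibranch because $Y_0$ is normal. At each of its points the conductor exponent is at most twice the singularity degree, hence at most $2g$. Take $j\in\{J-1,J\}$, so that $p^j>2g$. Let $A$ be the ring of a nonempty affine open subset of $Y_0$, and $A'$ the normalization of $A\otimes_k\Omega$. The conductor bound shows that $A'^{p^j}\subseteq A\otimes_k\Omega$.

The corresponding ring of $Y_j$ is the Dedekind domain $A_j=A\cap\kappa_{i+j}$. The $A_j$-module $A/A_j$ is torsion-free, hence flat, and flatness is preserved by base change. Consequently,
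\[
A_j\otimes_k\Omega=(A\otimes_k\Omega)\cap\Omega(\zeta^{p^j})=A'^{p^j}.
\]
This ring is normal. So $Y_{J-1}$ and $Y_J$ are smooth of genus zero, that is, they are smooth conics. If $p=2$, then $Y_{J-1}$ has an equation $aX^2+XY+bY^2=cZ^2$ with $c\neq0$. Its Frobenius twist $Y_J$ is given by $a^2X^2+XY+b^2Y^2=c^2Z^2$ and contains the point $(c:0:a)$.
\end{proof}

\section{Specialization of Henselian Elements}

A \textbf{henselian triple} consists of a ring $B$, a subring $B^\circ$ and an ideal $I$ of $B^\circ$ such that $(B^\circ,I)$ is a henselian pair. We use two examples. The first is a henselian field with its valuation ring and valuation ideal. The second is the Tate algebra over a complete field of rank one, with the series of nonnegative and of positive Gauss value. A homomorphism $\phi$ from a subring of a valued field to $B$ \textbf{respects} a set $Z$ if, for all $a\in Z$, we have $\phi(a)\in B^\circ$ when $va\geq0$, and $\phi(a)\in I$ when $va>0$.

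\begin{Lema}\label{spec}
Let $(L,v)$ be a valued field and $Z\subseteq L^h$ a finite set. There is a finite set $Z_0\subseteq L$ with the following property. If $A\subseteq L$ is a subring containing $Z_0$, then every homomorphism $\phi$ from $A$ to a henselian triple which respects $Z_0$ has an extension to $A[Z]$ which respects $Z$. These extensions can be chosen compatibly with homomorphisms of triples, and so that the inclusion of $A$ in $L^h$ extends to the inclusion of $A[Z]$.
\end{Lema}
\begin{proof}
By Theorems 1.2 and 1.3 of \cite{KN} (the latter is due to van den Dries in this case), we have $L(Z)=L(\eta)$ for a henselian element $\eta$. More precisely, the monic minimal polynomial $h$ of $\eta$ lies in $\VR_L[X]$, the element $h'(\eta)$ is a unit, and $\VR_{L(Z)}$ is the localization of $\VR_L[\eta]$ at the center of $v$. As $L(Z)|L$ is immediate, we may translate $\eta$ by an element of $\VR_L$ and assume that $v\eta>0$. Then $vh(0)>0$ and $vh'(0)=0$. Each nonzero $z\in Z$ has the form
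\[
z=c_z\,P_z(\eta)/Q_z(\eta)
\]
with $c_z\in L$, $vc_z=vz$, $P_z,Q_z\in\VR_L[X]$ and $vQ_z(0)=0$. Let $Z_0$ consist of the elements $c_z$, $1/Q_z(0)$ and $1/h'(0)$ and of the coefficients of $h$, $P_z$ and $Q_z$.

If $\phi$ respects $Z_0$, then the image of $h$ in $B^\circ[X]$ has a unique root in $I$. We extend $\phi$ to $A[\eta]\cong A[X]/(h)$ by sending $\eta$ to this root. Each $Q_z(\eta)$ is mapped to a unit of $B^\circ$. So $\phi$ extends to $Z$, and $\phi(z)\in\phi(c_z)B^\circ$. The last assertion follows from the uniqueness of the root.
\end{proof}

We apply this lemma in three cases, according to how well $f$ is approximated by algebraic elements.

\begin{Lema}\label{case1}
Let $(E,v)$ be a nontrivially valued henselian field, and $F|E$ a separable function field in one variable inside the completion of $\widetilde E$. If $Fv=Ev$, then $(F|E,v)$ is specializable.
\end{Lema}
\begin{proof}
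Take a separating element $t$ of $F|E$. The henselian field $E\sep(t)^h$ is dense in the completion of $\widetilde E$, hence separable-algebraically closed in it. So $F^h$ is an intermediate field of the Galois extension $E\sep.E(t)^h|E(t)^h$. By Galois theory, $F^h=E_1(t)^h$ with $E_1=F^h\cap E\sep$.

Take a finite set $Z\subseteq F$, and let $Z_0\subseteq E_1(t)$ be given by Lemma \ref{spec}. Let $S\subseteq\widetilde E$ be a nonempty finite set containing the zeros and poles of the nonzero elements of $Z_0$, and set $\gamma=\max_{\beta\in S}v(t-\beta)$. Among the elements $\alpha\in\widetilde E$ with $v(t-\alpha)>\gamma$, choose one of least degree $m$ over $E_1$. If $\beta\in S$, or if $\beta$ has degree less than $m$ over $E_1$, then $v(t-\beta)\leq\gamma$, so $(\alpha-\beta)/(t-\beta)$ is a $1$-unit. Hence $P(\alpha)/P(t)$ is a $1$-unit for all nonzero $P\in Z_0$ and for all nonzero $P\in E_1[t]$ of degree less than $m$.

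The second assertion shows that $E_1(\alpha)v\subseteq E_1(t)v=Ev$. The first shows that evaluation at $\alpha$ respects $Z_0$. It therefore extends to a homomorphism $E_1[Z_0,Z]\lra E_1(\alpha)$.
\end{proof}

In the next two lemmas we assume (\ref{sit}) and in addition:
\begin{equation}\label{sit2}
\left\{\begin{array}{l}
\mbox{$(E,v)$ is henselian and $(E,w)$ is complete,}\\
\mbox{$vE$ is divisible by every prime other than $p$.}
\end{array}\right.
\end{equation}
We extend $v$, and with it $w$, to $\widetilde F$. We regard $w$ as real-valued, so that $wE$ is dense in $\mathbb R$. Set
\[
\rho=\sup\{w(f-a)\mid a\in\widetilde E\},\qquad\rho_m=\sup\{w(f-a)\mid [E(a):E]\leq m\}.
\]

\begin{Lema}\label{case2}
If $\rho_m<\rho$ for all $m$, then $(F|E,v)$ is specializable.
\end{Lema}
\begin{proof}
The supremum $\rho$ is not attained, so $(F.\widetilde E|\widetilde E,w)$ is immediate. By Theorem \ref{kuhl}, $F$ lies in the $w$-henselization of $\widetilde E(z)$ for some $z\in F.\widetilde E$. Fix a pole $P$ of $f$ and set $m_0=2(\deg P+g(F))$. Choose $a,b\in\widetilde E$ with $\rho_{m_0}<wb<w(f-a)$. Given a finite set $Z\subseteq F$, let $R$ be the integral closure of $E[f,Z]$ in $F$. We apply Lemma \ref{spec} to $(\widetilde E(z),w)$ and to the set consisting of $(f-a)/b$ and of finitely many generators of the $E$-algebra $R$. This gives a set $Z_0$.

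The element $z$ has no best approximation in $\widetilde E$. After an affine change of $z$ over $\widetilde E$, we may thus assume that $wz\geq0$ and that all zeros and poles of the nonzero elements of $Z_0$ have negative value. Let $C$ be the completion of $\widetilde E$ and $T=C\langle X\rangle$ the Tate algebra. The map $\widetilde E[z,Z_0]\lra T$ given by $z\mapsto X$ respects $Z_0$. It therefore yields $\phi:R\lra T$. For $y\in C$ with $wy\geq0$, let $\phi_y:R\lra C$ be $\phi$ followed by evaluation at $y$. By the last assertion of Lemma \ref{spec}, we have $\phi_0(R)\subseteq\widetilde E$, and evaluating $\phi(h)$ at $z$ in the completion of $\widetilde F$ gives back $h$.

Among the $y$ with $\phi_y(R)\subseteq\widetilde E$, choose $\alpha$ such that the field $E'=\phi_\alpha(R)$ has least degree $m$ over $E$. Since $(f-a)/b$ is respected, we have $w(\phi_\alpha(f)-a)>wb$. Hence $w(f-\phi_\alpha(f))>\rho_{m_0}$, and so $m>m_0$. Choose $n$ with $n\deg P<m\leq(n+1)\deg P$, and set $W=\mathcal L(nP)\subseteq R$. Then
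\[
\dim_EW\geq m-\deg P+1-g(F)>m/2.
\]

Take a nonzero $h\in W$. All its zeros have degree less than $m$, so $\phi_y(h)\neq0$ for every $y$. By Weierstrass preparation, $\phi(h)$ is a constant times a $1$-unit of $T$. Thus $\phi_\alpha(h)/h$ is a $1$-unit for $w$, and hence for $v$. In particular, $\phi_\alpha$ is injective on $W$. For every nonzero $\beta\in E'$, the spaces $\phi_\alpha(W)$ and $\beta\phi_\alpha(W)$ meet nontrivially. So $\beta=\phi_\alpha(h)/\phi_\alpha(h')$ with $h,h'\in W$, and $\beta$ differs from $h/h'\in F$ by a $1$-unit factor. Therefore $E'v=K$.
\end{proof}

\begin{Lema}\label{case3}
If $\rho_m=\rho<\infty$ for some $m$, then $(F^{p^e}.E|E,v)$ is specializable, where $e$ is the integer of Proposition \ref{chain}.
\end{Lema}
\begin{proof}
Fix a nonprincipal ultrafilter on $\N$ and denote ultrapowers by a star. We work in $(\widetilde F)^*$ and keep the names $v$ and $w$ for the induced valuations. Let $\omega$ be the coarsening of $w$ obtained by dividing out the infinitesimal values. It agrees with $w$ on $\widetilde F$. Let $\overline v$ be the valuation induced by $v$ on the residue field of $\omega$, and set
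\[
G_j=F^{p^j}.E^*,\qquad\kappa_j=G_j\omega,\qquad\ell=E^*\omega,\qquad\Omega=(\widetilde E)^*\omega.
\]
The field $\Omega$ is algebraically closed. Since $(E^*,v)$ is henselian, so are $(E^*,\omega)$ and $(\ell,\overline v)$. As $G_j\subseteq F^*$, we have $\kappa_j\overline v=\ell\,\overline v=K^*$. The fields $F$ and $E^*$ are linearly disjoint over $E$, and $K^*|K$ is separable. So by Remark \ref{basechange}, Lemma \ref{zeros} applies to $G_j|E^*$, with $f_j:=f^{p^j}$ in place of $f$ and with $c=c_j$.

\begin{Claim}\label{CL1}
Every finite-dimensional $E^*$-subspace of $(\widetilde F)^*$ has a basis of elements of $\omega$-value zero whose residues are linearly independent over $\ell$.
\end{Claim}

Such a space is an ultraproduct of $E$-subspaces $V_\nu\subseteq\widetilde F$, $\nu\geq1$. As $E$ is complete, $V_\nu$ has a basis $(b_i)$ such that $w(\sum a_ib_i)\leq\min w(a_ib_i)+1/\nu$ for all $a_i\in E$ (see Sections 2.3.3 and 2.6.2 of \cite{BGR}). As $wE$ is dense, we can arrange that $|wb_i|\leq1/\nu$. The ultraproduct of these bases has the required property.

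\par\smallskip
In particular, $(E^*,\omega)$ is defectless and has the same value group as $((\widetilde F)^*,\omega)$.

\begin{Claim}\label{CL2}
Each $\kappa_j$ is a function field in one variable over $\ell$, each $\kappa_j|\kappa_{j+1}$ is purely inseparable of degree $p$, and $\kappa_0.\Omega$ is a rational function field in one variable over $\Omega$.
\end{Claim}

Choose $a_\nu$ of degree at most $m$ over $E$ and $b_\nu\in E^\times$ such that $w(f-a_\nu)$ and $wb_\nu$ tend to $\rho$. These sequences define an element $a$ algebraic over $E^*$ and an element $b\in E^*$. Set $y=(f-a)/b$. Then $\omega y=0$, and the definition of $\rho$ gives $\omega(y-c)\leq0$ for all $c\in(\widetilde E)^*$. So the residue of $y$ is not in $\Omega$. It is algebraic over $\kappa_0$, whence $\kappa_0\not\subseteq\Omega$. Thus $\kappa_j|\ell$ is transcendental, and therefore a function field in one variable. By Theorem \ref{kuhl}, all $(G_j,\omega)$ are defectless. They have the same value group, and $G_j|G_{j+1}$ is purely inseparable of degree $p$. This gives the second assertion.

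Since $Fw|Ew$ is algebraic, Theorem \ref{kuhl} also shows that $F$ lies in the $w$-henselization of some $\widetilde E(z)$. Hence $\kappa_0.\Omega$ lies in the $\omega$-residue field of $(\widetilde E)^*(z)$. A residually transcendental valuation of a rational function field over an algebraically closed field is a Gauss valuation in a suitable coordinate. So this residue field is rational over $\Omega$, and the last assertion follows from L\"uroth's Theorem.

\begin{Claim}\label{CL3}
Let $\Lambda_n\subseteq G_j$ be given by Lemma \ref{zeros}. Suppose that $h,h'\in\Lambda_n$ have $\omega$-value zero and that the residue $\tau$ of $t=h/h'$ is transcendental over $\ell$. Then $[\kappa_j:\ell(\tau)]\leq n$.
\end{Claim}

The Gauss extension $v_t$ of $v|_{E^*}$ to $E^*(t)$ refines $\omega$. We extend $v_t$ to the algebraic closure of $E^*(t)$ so that it still refines $\omega$. Let $H$ be the $\omega$-henselization of $E^*(t)$, and let $\chi(t,X)$ be the characteristic polynomial of $f_j$ for $G_j|E^*(t)$. The characteristic polynomial of $f_j$ for $G_j.H|H$ divides $\chi$ and has degree at least $[\kappa_j:\ell(\tau)]$. The $\omega$-residues of its roots are conjugate over $\ell$ to the residue of $f_j$. This residue lies in $Fw$, so it is algebraic over $\ell$, and it has positive $\overline v$-value. As $(\ell,\overline v)$ is henselian, all these roots have positive $v_t$-value.

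Since $K^*$ is infinite, there is $a\in E^*$ such that every coefficient of $\chi$, as a rational function of $t$, is defined at $a$ and has there a $v$-value equal to its Gauss value. By the Newton polygon, $\chi(a,X)$ has at least $[\kappa_j:\ell(\tau)]$ roots of positive value. For a place $P$ of $G_j|E^*$ at which $f_j$ is finite, let $\chi_P$ be the characteristic polynomial of $f_j(P)$ on the residue field of $P$ over $E^*$. Then $f_j$ is finite at the zeros of $t-a$, and
\[
\chi(a,X)=\prod_{t(P)=a}\chi_P(X)^{\ord_P(t-a)}.
\]
On the other hand, the norm of $h-ah'$ to $E^*(f_j)$ is a constant multiple of $\prod_P\chi_P(f_j)^{\ord_P(h-ah')}$, where $P$ runs through all places at which $f_j$ is finite. We have $h-ah'=(t-a)h'$, and $h'$ is finite at these places. So $\chi(a,f_j)$ divides the norm of the nonzero element $h-ah'$ of $\Lambda_n$. This proves Claim \ref{CL3}.

\begin{Claim}\label{CL4}
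For some $j\leq e$ we have $\kappa_j=k(\tau)$, with $k|\ell$ finite and $\tau$ transcendental.
\end{Claim}

By Claim \ref{CL1}, the $\omega$-residues of $\Lambda_n\subseteq G_j$ form an $\ell$-subspace $V_n\subseteq\kappa_j$ of dimension $n+1-c_j$. Let $D_n$ be the least divisor with $V_n\subseteq\mathcal L(D_n)$. We take degrees over $\ell$. As $\ell$ is infinite, there are $s,s'\in V_n$ such that $(s)+D_n$ and $(s')+D_n$ have disjoint supports. So either $\deg D_n=0$, or $\deg D_n=[\kappa_j:\ell(s/s')]$. In both cases $\deg D_n\leq n$, by Claim \ref{CL3}.

Let $r_j$ be the degree over $\ell$ of the exact constant field of $\kappa_j$. For large $n$, the Riemann--Roch Theorem gives
\[
n+1-c_j\leq n+r_j(1-g(\kappa_j)),
\]
and hence $g(\kappa_j)\leq c_j$. Now take $j=0$ and $n=r_0+c_0$. Then $\dim V_n>r_0$, so $\deg D_n>0$, and we obtain $\tau$ with $[\kappa_0:\ell(\tau)]\leq r_0+c_0$. If $r_0>c_0$, then $\tau$ generates $\kappa_0$ over its exact constant field, and we are done.

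Otherwise Proposition \ref{chain} applies. It gives $j\leq e$ such that $\kappa_j$ is the function field of a smooth conic over a finite extension $k$ of $\ell$. We have to find a $k$-rational point on this conic, and we may assume that $p$ is odd. By (\ref{sit2}), the group $\overline v\ell$ is $2$-divisible, and hence so is $\overline vk$. The conic thus has a diagonal equation whose coefficients are $\overline v$-units. Its generic point, suitably scaled, reduces to a point over $\kappa_j\overline v=K^*=k\overline v$. This point lifts to $k$ by Hensel's Lemma. Claim \ref{CL4} is proved.

\par\smallskip
Fix $j$, $k$ and $\tau$ as in Claim \ref{CL4}, and take a finite set $Z\subseteq F^{p^e}.E\subseteq G_j$. Choose $t\in G_j$ with residue $\tau$, and let $H$ be the $\omega$-henselization of $E^*(t)$. Lift a basis of $k|\ell$ to elements $b_1=1,b_2,\ldots,b_r$ of $G_j$. Since $H$ is defectless, they form a basis of $G_j.H|H$. Write
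\[
b_\lambda b_\mu=\sum_i\gamma_{\lambda\mu i}\,b_i\qquad\mbox{and}\qquad z=\sum_iz_ib_i\quad(z\in Z)
\]
with coefficients in $H$. The $\gamma_{\lambda\mu i}$ have nonnegative $\omega$-value, and their residues are the structure constants of $k|\ell$. Choose $\gamma^0_{\lambda\mu i}\in E^*$ with the same residues.

We apply Lemma \ref{spec} to $(E^*(t),\omega)$ and to the set of all $z_i$ and all $\gamma_{\lambda\mu i}-\gamma^0_{\lambda\mu i}$. As $\ell$ is infinite, evaluation of $t$ at a suitable element of $E^*$ respects $Z_0$. We obtain an $E^*$-subalgebra $S\subseteq H$ containing all $z_i$ and $\gamma_{\lambda\mu i}$, and an $E^*$-homomorphism $S\lra E^*$ which preserves the residues of the $\gamma_{\lambda\mu i}$. The free $S$-module $S'=\bigoplus Sb_i$ is a ring containing $E[Z]$. By Lemma \ref{free}, $E'=S'\otimes_SE^*$ is a field of degree $r$ over $E^*$ with $E'\omega\cong k$. So the unique extension of $v$ to $E'$ has residue field $k\overline v=K^*$.

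Finally, $(E',v)$ is an ultraproduct of extensions $(E'_\nu,v)$ of $(E,v)$ of degree $r$. By {\L}o\'s's Theorem, for almost all $\nu$ we have $E'_\nu v=K$, and the finitely presented $E$-algebra $E[Z]$ maps to $E'_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Take $e$ as in Proposition \ref{chain}. Assume first that (\ref{sit2}) holds. If $\rho=\infty$, then $f$ lies in the completion of $\widetilde E$. This field is algebraically closed, so it contains $F$, and Lemma \ref{case1} applies. If $\rho<\infty$, then Lemma \ref{case2} or Lemma \ref{case3} applies.

In the general case, choose a henselian algebraic extension of $(F,v)$ with divisible value group and residue field $K$. Let $M$ be its completion, which is again henselian. Let $E_1$ be the relative algebraic closure of $E$ in $M$, and $E_2$ the topological closure of $E_1$ in $M$. Both are henselian. Take $a\in E_1^\times$ and a prime $l\neq p$. There are $b\in M$ and a unit $c$ of $\VR_E$ such that $ca/b^l$ is a $1$-unit. So $ca$ is an $l$-th power in $M$, and hence in $E_1$. Thus $E_2$ satisfies (\ref{sit2}).

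If $f$ is algebraic over $E_2$, then Lemma \ref{case1} applies to $F.E_1|E_1$, and we are done. Otherwise $F.E_2|E_2$ is a constant extension of $F|E$. It satisfies (\ref{sit}), by Remark \ref{basechange} and because $Mw|Ew$ is algebraic. Given a finite set $Z\subseteq F^{p^e}.E$, the first paragraph yields an $E_1$-homomorphism $\psi:E_1[Z]\lra E'$, where $E'|E_2$ is algebraic and $E'v=K$. If the image of $\psi$ is algebraic over $E_1$, we are done. If not, then $\psi$ embeds the separable function field $E_1(Z)$ in $E'$, which lies in the completion of $\widetilde{E_1}$. We conclude by applying Lemma \ref{case1} to the image.
\end{proof}

\section{Rational Places}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $W\subseteq F$ be a finite-dimensional $K$-subspace whose ratios generate $F$, and let $X_W$ be the projective model of $F|K$ defined by $W$. Take $d-1$ linear combinations $h_1,\ldots,h_{d-1}$ of a basis of $W$, with independent indeterminates $u$ as coefficients. By Bertini's Theorem (Th\'eor\`eme 6.3 of \cite{Jo}), they cut out on $X_W$ a geometrically integral curve over $K(u)$. Its function field is
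\[
\Gamma(W)=\QF\bigl(F[u]/(h_1,\ldots,h_{d-1})\bigr).
\]
Let $g_j(W)$ be the genus of $\Gamma(W)^{p^j}.K(u)$. It is unchanged if further indeterminates are adjoined to the constants.

As $F|K$ is regular, it is the function field of a hypersurface $X\subseteq\mathbb P^{d+1}_K$, of degree $\mu$ say, with affine coordinates $z_1,\ldots,z_{d+1}$. Let $R_n\subseteq F$ be the space of polynomials of degree at most $n$ in the $z_k$. Its dimension $N$ is asymptotic to $\mu n^d/d!$. The curve associated with $R_n$ is a complete intersection, of arithmetic genus
\[
\pi_n=1+\tfrac12\,\mu n^{d-1}\bigl((d-1)n+\mu-d-2\bigr).
\]
So $g_j(R_n)\leq\pi_n$ for all $j$. Set $I=\lfloor N/3\rfloor$. Then $\pi_n/I$ tends to $\frac32(d-1)\,d!$, and we can fix $n$ so large that
\begin{equation}\label{large}
\pi_n\leq2(d+1)!\,I\qquad\mbox{and}\qquad2(N-I)>\dim R_{n+1}.
\end{equation}

Since $Fv=K$, the space $R_n$ has a basis $s_1,\ldots,s_N$ with $vs_1<\cdots<vs_N$. Let $W_i$ be the span of $s_i,\ldots,s_N$. For $i\leq I+1$, the subspaces $W_i$ and $z_kW_i$ of $R_{n+1}$ meet nontrivially, by (\ref{large}). Hence the ratios of $W_i$ generate $F$.

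Fix $i\leq I$. Take $d$ linear combinations $h_1,\ldots,h_d$ of $s_{i+1},\ldots,s_N$, with independent indeterminates $u$ as coefficients, and set
\[
K_1=K(u),\qquad x_k=h_k/s_i,\qquad E=K_1(x_1,\ldots,x_{d-1}),\qquad f=x_d.
\]
Extend $v$ to a rational place of $F.K_1|K_1$. Then $vx_k>0$ for all $k$. In the definition of $\Gamma(W_i)$, the $k$-th equation can be solved for the coefficient of $s_i$, which becomes $-x_k$. So $F.K_1|E$ is the function field $\Gamma(W_i)$, with the coefficients of $h_d$ adjoined to the constants. Let $\overline F|K_1$ be obtained from $\Gamma(W_{i+1})$ by adjoining the same coefficients. We claim that $F.K_1$ has a reduction over $(E,v)$ along $f$ with residue field $\overline F$.

Set $Y=X_{W_i}\otimes_KK_1$. The hyperplane section $s_i=0$ has dimension $d-1$, and $W_{i+1}$ has no base point on it. So $h_1,\ldots,h_d$ have no common zero on it, and $(s_i:h_1:\cdots:h_d)$ is a finite surjective morphism $Y\lra\mathbb P^d_{K_1}$. Consider the prime ideal $\PI=(x_1,\ldots,x_{d-1})$ of $K_1[x]=K_1[x_1,\ldots,x_d]$. A point of $Y$ over $\PI$ is not closed, is not a base point of $W_{i+1}$, and satisfies $h_1=\cdots=h_{d-1}=0$. Outside the base locus these equations define an integral curve with function field $\overline F$, because the corresponding incidence scheme is a vector bundle over an open subset of $X_{W_i}$. Hence there is exactly one point over $\PI$, and its local ring is
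\[
S=F[u]_{(x_1,\ldots,x_{d-1})}.
\]
The $x_k$ are independent linear forms in $u$ over $F$. So $S$ is regular with maximal ideal $\PI S$ and residue field $\overline F$. Being finite over the regular local ring $K_1[x]_\PI$, it is free over it. The Gauss valuation ring $\VR$ of $E(f)$ dominates $K_1[x]_\PI$ and has the same residue field. Our claim now follows from Lemma \ref{free}, applied to $S\otimes_{K_1[x]_\PI}\VR$.

For this reduction we have $\delta_j=g_j(W_i)-g_j(W_{i+1})$. These numbers are nonnegative, by Remark \ref{basechange} and Lemma \ref{zeros}. Moreover,
\[
\sum_{i=1}^I\sum_{j\geq0}2^{-j-1}\bigl(g_j(W_i)-g_j(W_{i+1})\bigr)\leq\sum_{j\geq0}2^{-j-1}g_j(R_n)\leq\pi_n.
\]
By (\ref{large}), the inner sum on the left is at most $2(d+1)!$ for some $i$. For this $i$ we get $\delta_j\leq2^{j+2}(d+1)!$ for all $j$.
\end{proof}

Fix $p$. For a power $q$ of $p$, we denote by $\mathrm P(d,q)$ the following statement: if $K$ is a large field of characteristic $p$ and $F|K$ is an extension of transcendence degree at most $d$ with a rational place, then every finitely generated $K$-subalgebra of $F$ admits a $K$-homomorphism to $K^{1/q}$. For the induction we need a more flexible form of it. The lifting argument in the next proof is taken from Section 4 of \cite{ADF}.

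\begin{Lema}\label{flex}
Assume $\mathrm P(d,q)$. Let $F|K$ be an extension of fields of characteristic $p$, of transcendence degree at most $d$. Let $w$ be a valuation of $F$ which is trivial on $K$ and such that $Fw|K$ is separable, and let $L\supseteq Fw$ be a large field. Then every finitely generated $K$-subalgebra $A\subseteq F$ admits a $K$-homomorphism to $L^{1/q}$.
\end{Lema}
\begin{proof}
Every finitely generated subextension of $Fw|K$ is separably generated, so it lifts over $K$ to $F^h$. By compactness, $Fw$ lifts over $K$ to an elementary extension $F_1$ of the valued field $F^h$. The extension $F_1w|Fw$ is elementary, hence separable. We can therefore repeat the argument over the lifted copy of $Fw$. The union of the resulting chain is an elementary extension of $F^h$ which contains a field of representatives $k\supseteq K$ for its residue field. In particular, $F.k|k$ has a rational place.

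As $k$ is isomorphic to an elementary extension of $Fw$, it embeds over $K$ in an elementary extension $L'$ of $L$. We apply $\mathrm P(d,q)$ to the constant extension of $F.k|k$ by $L'$ and obtain a $K$-homomorphism $A\lra L'^{1/q}$. Since $L^{1/q}\prec L'^{1/q}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We construct $q(p,d)$ such that $\mathrm P(d,q(p,d))$ holds, by induction on $d$. For $d\leq1$ we take $q(p,d)=1$. Indeed, a rational point of a normal curve is smooth, so over a large field such a curve has infinitely many rational points.

Let $d\geq2$ and $q=q(p,d-1)$. Let $e$ be given by Theorem \ref{main3} for the sequence $c_j=2^{j+2}(d+1)!$, and set
\[
q'=q(p,d)=q\cdot\max\{q,p^e\}.
\]
Take $K$ and $F$ as in $\mathrm P(d,q')$, and a finitely generated subalgebra $A=K[Z]$. We may assume that $F=\QF(A)$ has transcendence degree $d$. Take $K_1$, $v$, $E$ and $f$ from Theorem \ref{main4}, and write $F_1=F.K_1$. Since $K$ is infinite, $K_1$ embeds in an elementary extension $L$ of $K$. It suffices to find a $K$-homomorphism $A\lra L^{1/q'}$. The valuation $v$ is nontrivial and of finite rank. Let $w$ be its rank one coarsening and set $k=F_1w$. Then $k|K_1$ has a rational place and has transcendence degree at most $d-1$.

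Suppose first that the module of differentials $\Omega^1_{k|K_1}$ is nonzero. By Lemma \ref{flex}, every finitely generated $K_1$-subalgebra of $k$ maps to $L^{1/q}$. So $k$ embeds over $K_1$ in an elementary extension $L_1$ of $L^{1/q}$. Choose $y\in F_1$ whose $w$-residue $\overline y$ has nonzero differential in $\Omega^1_{k|K_1}$. As $k|K_1$ is regular, $\overline y$ is transcendental over $K_1$, and $k|K_1(\overline y)$ is separable by the differential criterion (Theorem 26.6 of \cite{Mat}). We apply Lemma \ref{flex} to $F_1|K_1(y)$, the valuation $w$ and the large field $L_1$. It shows that $A$ maps to $L_1^{1/q}$, and hence to $L^{1/q^2}\subseteq L^{1/q'}$.

Suppose now that $\Omega^1_{k|K_1}=0$. Then $k$ is not a finitely generated transcendental extension of any field containing $K_1$. If $w$ were trivial on $E$, then $k$ would be finite over $E$, and $k|K_1$ would be such an extension. If $k|Ew$ were transcendental, then $k|Ew$ would be such an extension. So $F_1|E$ is in situation (\ref{sit}). By Theorem \ref{main3}, there is an $E$-homomorphism $\psi:E[Z^{p^e}]\lra E'$, where $E'|E$ is algebraic and $E'v=K_1$. Then
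\[
A\lra E'^{1/p^e},\qquad a\longmapsto\psi(a^{p^e})^{1/p^e}
\]
is a $K$-homomorphism. The extension $E'^{1/p^e}|K_1^{1/p^e}$ has transcendence degree $d-1$ and a rational place. By Lemma \ref{flex}, applied with the large field $L^{1/p^e}$, the algebra $A$ maps to $L^{1/(p^eq)}\subseteq L^{1/q'}$. This completes the induction.

If $p>8(d+1)!+1$, then $e=0$ at every step, so $q(p,d)=1$. Hence $Q(d)=\max_pq(p,d)$ is finite.

Now let $K$ and $F$ be as in the theorem, and set $q=q(p,d)$. Every finitely generated $K^{1/q}$-subalgebra of $F.K^{1/q}=F\otimes_KK^{1/q}$ lies in $A\otimes_KK^{1/q}$ for some finitely generated $A\subseteq F$. So $\mathrm P(d,q)$ gives $K^{1/q}\ec F.K^{1/q}$. Raising to the $q$-th power, we obtain $K\ec F^q.K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The last paragraph of the previous proof applies to every algebraic extension $K''$ of $K^{1/q}$ in place of $K^{1/q}$. This proves \textbf{(i)}.

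For \textbf{(ii)}, let $A$ be the coordinate ring of a smooth affine model of $F|K$, and let $K'$ be the image of a $K$-homomorphism $A\lra K^{1/q}$. The space $\Omega^1_{K'|K}$ is a quotient of $\Omega^1_{A|K}\otimes_AK'$, so it has dimension at most $d$. Hence the finite purely inseparable extension $K'|K$ is generated by $d$ elements, and $[K':K]\leq q^d$. Over every algebraic extension $K''$ of $K'$, the model is integral and has a smooth rational point. As $K''$ is large, the rational points are dense, that is, $K''\ec F.K''$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
Let $v$ be a rational place of $F|K$. Extend $(F,v)$ to a maximal valued field $M$ with divisible value group and residue field $K$. Maximal fields are defectless, so $[M^{1/p}:M]\leq[K^{1/p}:K]$. As $M|K$ is regular, it follows that $M^{1/p}=M.K^{1/p}$. Hence $M=M^q.K$ for every power $q$ of $p$. Statement \textbf{(A)} for $M|K$ now says that $K\ec M$, and therefore $K\ec F$.
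\end{proof}

\begin{proof}[Proof of Theorem \ref{main5}]
Let $\mathcal T(t)$ be the recursively axiomatized theory of henselian valued fields of characteristic $p$ with residue field $\Fp$ in which $vt$ is the least positive value. The algorithm searches in parallel for a proof from $\mathcal T(t)$ that $X$ has no point, and for a proof from $\mathcal T(s)\cup\{t=s^q\}$ that $X$ has a point. If it finds one, it outputs the corresponding statement, which is then true.

Suppose that the first search does not halt. Then $X$ has a point in a model of $\mathcal T(t)$. Let $F$ be the field generated over $\Fp(t)$ by its coordinates, and let $w$ be the coarsening of $v|_F$ associated with the convex subgroup $\mathbb Z\,vt$. Then $w$ is trivial on $\Fp(t)$, and $Fw$ embeds over $\Fp(t)$ in the large field $\Fp((t))$, which is separable over $\Fp(t)$. By Lemma \ref{flex}, $X$ has a point in $\Fp((s))$, where $s=t^{1/q}$. By Greenberg's theorem \cite{Gr} we have $\Fp(s)^h\ec\Fp((s))$. So $X$ has a point in $\Fp(s)^h$, and hence in every model of $\mathcal T(s)\cup\{t=s^q\}$. Thus the second search halts.
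\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} S. S. Abhyankar, \emph{Resolution of singularities of embedded algebraic surfaces}, 2nd ed., Springer, 1998.

\bibitem{Alb} G. Albanese, \emph{Trasformazione birazionale di una superficie algebrica qualunque in un'altra priva di punti multipli}, Rend. Circ. Mat. Palermo \textbf{48} (1924), 321--332.

\bibitem{ADF} S. Anscombe, P. Dittmann and A. Fehm, \emph{Axiomatizing the existential theory of $\mathbb F_q((t))$}, Algebra Number Theory \textbf{17} (2023), 2013--2032.

\bibitem{AF} S. Anscombe and A. Fehm, \emph{Existential fragments of theories of henselian valued fields}, arXiv:2601.17395.

\bibitem{AK} S. Anscombe and F.-V. Kuhlmann, \emph{Notes on extremal and tame valued fields}, J. Symb. Log. \textbf{81} (2016), 400--416.

\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem{CP} V. Cossart and O. Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra \textbf{529} (2019), 268--535.

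\bibitem{Cu} S. D. Cutkosky, \emph{Resolution of singularities for 3-folds in positive characteristic}, Amer. J. Math. \textbf{131} (2009), 59--127.

\bibitem{Deu} M. Deuring, \emph{Lectures on the theory of algebraic functions of one variable}, Lecture Notes in Math. \textbf{314}, Springer, 1973.

\bibitem{GMP} B. Green, M. Matignon and F. Pop, \emph{On valued function fields I}, Manuscripta Math. \textbf{65} (1989), 357--376.

\bibitem{Gr} M. J. Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES \textbf{31} (1966), 59--64.

\bibitem{HS} C. Hilario and K.-O. St\"ohr, \emph{On regular but non-smooth integral curves}, arXiv:2211.16962.

\bibitem{JK} F. Jahnke and K. Kartas, \emph{Beyond the Fontaine--Wintenberger theorem}, J. Amer. Math. Soc. \textbf{38} (2025).

\bibitem{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. \textbf{42}, Birkh\"auser, 1983.

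\bibitem{Ka} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942), 303--321.

\bibitem{KK} H. Knaf and F.-V. Kuhlmann, \emph{Large imperfect fields are existentially closed in function fields after finite constant extension}, arXiv:2606.01310.

\bibitem{Ku04} F.-V. Kuhlmann, \emph{Places of algebraic function fields in arbitrary characteristic}, Adv. Math. \textbf{188} (2004), 399--424.

\bibitem{Ku10} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5697--5727.

\bibitem{Ku19} F.-V. Kuhlmann, \emph{Elimination of ramification II: henselian rationality}, Israel J. Math. \textbf{234} (2019), 927--958; arXiv:1701.05508.

\bibitem{KN} F.-V. Kuhlmann and J. Novacoski, \emph{Henselian elements}, with an appendix by H. Knaf, J. Algebra \textbf{418} (2014), 44--65; arXiv:1311.6155.

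\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Pop} F. Pop, \emph{Embedding problems over large fields}, Ann. of Math. \textbf{144} (1996), 1--34.

\bibitem{Ta} J. Tate, \emph{Genus change in inseparable extensions of function fields}, Proc. Amer. Math. Soc. \textbf{3} (1952), 400--406.

\end{thebibliography}

\end{document}
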